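\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cJ}{\mathcal{J}}

\title[The Shapiro--Shields theorem in the polydisc]{The Shapiro--Shields theorem in the polydisc: exact range and sharp Carleson constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $d\ge2$ we prove that all simply interpolating sequences for $H^p(\D^d)$ are universally interpolating if and only if $p>2$. This settles the range $2<p<4$ left open by Chalmoukis and Dayan. For $p>2$ such a sequence satisfies the Chang--Stein open set condition. For $p\le2$ its associated measure can be infinite, and we find the exact power of the logarithm that restores the Blaschke condition. For every $0<p<\infty$ we also determine, up to multiplicative constants, the largest Carleson constant of $N$ points with interpolation constant $M$.
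\end{abstract}
\maketitle

\section{Introduction}

Let $m$ be the normalized Haar measure on the torus $\T^d$, and write $|U|$ for $m(U)$. For $0<p<\infty$ the Hardy space $H^p=H^p(\D^d)$ consists of the holomorphic functions on the polydisc with
\[
\|f\|_p^p:=\sup_{0<r<1}\int_{\T^d}|f(r\zeta)|^p\,dm(\zeta)<\infty,
\]
and $H^\infty$ consists of the bounded ones. To a finite or infinite sequence $\Lambda$ of distinct points $\lambda=(\lambda_1,\dots,\lambda_d)$ of $\D^d$ we attach the measure
\[
\mu_\Lambda:=\sum_{\lambda\in\Lambda}w_\lambda\delta_\lambda,\qquad w_\lambda:=\prod_{i=1}^d(1-|\lambda_i|^2).
\]
The sequence is called
\begin{itemize}
\item[(SI)] \emph{simply interpolating} for $H^p$ if $H^p|_\Lambda\supseteq L^p(\mu_\Lambda)$,
\item[(CS)] a \emph{Carleson sequence} for $H^p$ if $H^p|_\Lambda\subseteq L^p(\mu_\Lambda)$,
\item[(UI)] \emph{universally interpolating} for $H^p$ if both inclusions hold.
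\end{itemize}
The \emph{interpolation constant} $M_p(\Lambda)\ge1$ is the least $M$ such that every $v\in L^p(\mu_\Lambda)$ has a holomorphic extension $f$ with $\|f\|_p\le M\|v\|_{L^p(\mu_\Lambda)}$. By the open mapping theorem it is finite exactly when (SI) holds. By Montel's theorem it is the supremum of $M_p(E)$ over the finite sets $E\subseteq\Lambda$.

In one variable, Carleson \cite{Carleson58} and Shapiro and Shields \cite{SS} described these sequences completely. In particular (SI) implies (UI), and (CS) is a geometric condition which does not involve $p$. This paper is about what remains of the implication from (SI) to (UI) when $d\ge2$.

We first recall the relevant geometry. For an arc $I\subseteq\T$ let $S(I)=\{r\zeta:\zeta\in I,\ 1-|I|\le r<1\}$. For an open set $U\subseteq\T^d$ let $S(U)$ be the union of the boxes $S(I_1)\times\dots\times S(I_d)$ with $I_1\times\dots\times I_d\subseteq U$. The \emph{Chang--Stein condition} is the finiteness of
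\[
[\Lambda]:=\sup_{U\text{ open}}\frac{\mu_\Lambda(S(U))}{|U|}.
\]
Let $P_\lambda$ be the product Poisson kernel and $P[g](\lambda)=\int gP_\lambda\,dm$. By the theorem of Chang and Stein (\cite{Chang}, \cite[p.~236]{Stein}),
\begin{equation}\label{eq:CS}
\int|P[g]|^s\,d\mu_\Lambda\le C_{s,d}\,[\Lambda]\,\|g\|_s^s,\qquad 1<s<\infty.
\end{equation}
Since $|f|^{r/2}\le P[|f|^{r/2}]$ for $f\in H^r$, it follows that
\begin{equation}\label{eq:emb}
\mu_\Lambda(\D^d)\le\sup_{f\in H^r,\ \|f\|_r\le1}\int|f|^r\,d\mu_\Lambda\le C_d\,[\Lambda],\qquad 0<r<\infty.
\end{equation}
Carleson's quilts \cite{Carleson74} show that the \emph{one box condition}, in which $U$ ranges over rectangles only, is strictly weaker than the Chang--Stein condition.

It is classical that interpolating sequences for $H^\infty$ satisfy the Chang--Stein condition; see \cite{Varopoulos,Amar80,BCL}. Amar \cite{Amar19} proved that a simply interpolating sequence for $H^p$, $p>2$, is a Carleson sequence for $H^r$, where $1/p+1/r=1/2$. His paper treats the Carleson property as equivalent to the Chang--Stein condition, and hence as independent of the exponent. Chalmoukis and Dayan \cite{CD} pointed out that no proof of this equivalence was known, and that Amar's argument gives the implication from (SI) to (UI) for $p\ge4$. Using quilts, they constructed a sequence which is simply interpolating for all $1\le p\le2$ and is not Carleson for any $r\ge1$. They left the range $2<p<4$ open. Recently Limani, Perfekt and Rydhe \cite{LPR} announced a measure which is Carleson for $H^r(\D^2)$ exactly when $r\ge2$, so the gap cannot be closed by identifying the classes of Carleson measures.

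Our first result closes the gap by deriving the Chang--Stein condition directly. Throughout the paper
\[
\theta=\theta(p):=\max\Big\{\frac12-\frac1p,\,0\Big\}.
\]

\begin{thm}\label{thm:A}
Let $2<p\le\infty$, and let $\Lambda$ be simply interpolating for $H^p(\D^d)$. Then
\begin{equation}\label{eq:A}
[\Lambda]\le\big(C_d\,M_p(\Lambda)\big)^{1/\theta},
\end{equation}
and $\Lambda$ is universally interpolating for $H^r(\D^d)$ for every $0<r\le p$.

Moreover, for $2<p<\infty$ a sequence is a finite union of simply interpolating sequences for $H^p(\D^d)$ if and only if it satisfies the Chang--Stein condition.
\end{thm}

The example in \cite{CD} is built from sets which satisfy the one box condition uniformly. For $p\le2$ the failure is in fact much more severe: even the constant functions need not be integrable with respect to $\mu_\Lambda$.

\begin{thm}\label{thm:B}
Let $d\ge2$. There is a sequence $\Lambda_0$ which is simply interpolating for $H^p(\D^d)$ for all $0<p\le2$ and satisfies
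\begin{equation}\label{eq:B}
\sum_{\lambda\in\Lambda_0}\frac{w_\lambda}{\log^\alpha(e/w_\lambda)}=\infty\qquad\text{for every }\alpha<d-1.
\end{equation}
On the other hand, if $\Lambda$ is simply interpolating for $H^p(\D^d)$ for some $p>0$, then
\begin{equation}\label{eq:Bl}
\sum_{\lambda\in\Lambda}\frac{w_\lambda}{\log^{d-1}(e/w_\lambda)}<\infty.
\end{equation}
\end{thm}

Taking $\alpha=0$ and using \eqref{eq:emb}, we obtain the complete answer to the question studied in \cite{CD}.

\begin{coro}
Let $d\ge2$, $0<p\le\infty$ and $0<r<\infty$. Each of the following statements holds if and only if $p>2$.
\begin{itemize}
\item[(a)] Every simply interpolating sequence for $H^p$ is universally interpolating.
\item[(b)] Every simply interpolating sequence for $H^p$ is a Carleson sequence for $H^r$.
\item[(c)] Every simply interpolating sequence $\Lambda$ for $H^p$ has $\mu_\Lambda(\D^d)<\infty$.
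\end{itemize}
\end{coro}

Behind both theorems lies the extremal quantity
\[
K_p(M,N):=\sup\big\{[\Lambda]:\ \Lambda\subset\D^d,\ M_p(\Lambda)\le M,\ \#\Lambda\le N\big\}.
\]
We determine its order in both variables simultaneously. Constants implicit in $\lesssim$ and $\asymp$ depend only on $d$ and $p$, unless we say otherwise.

\begin{thm}\label{thm:C}
Let $d\ge2$ and $0<p<\infty$, or let $d=2$ and $p=\infty$. There is $M_0=M_0(p,d)$ such that for all $M\ge M_0$ and $N\ge3$
\begin{equation}\label{eq:C}
K_p(M,N)\asymp\min\Big\{N,\ M^{1/\theta},\ t^d\log^{d-1}\Big(2+\frac N{t^d}\Big)\Big\},
\end{equation}
where $t=\log\big(e+M(\log N)^{-(d-1)\theta}\big)$ and the term $M^{1/\theta}$ is omitted if $p\le2$. The same formula holds if, in the definition of $K_p$, we replace $[\Lambda]$ by either of the first two quantities in \eqref{eq:emb}.
\end{thm}

Thus, when $N$ is large in terms of $M$,
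\[
K_p(M,N)\asymp
\begin{cases}
(\log M)^d(\log N)^{d-1},&0<p\le2,\\
M^{2p/(p-2)},&2<p<\infty.
\end{cases}
\]
For $p=\infty$ and $d\ge3$ we prove the upper bound in \eqref{eq:C} for all $N$, but the lower bound only for $\log N\ge M^2$, where it reads $K_\infty(M,N)\gtrsim M^2$. In particular the exponent in \eqref{eq:A} is optimal for all $2<p\le\infty$ and $d\ge2$.

Theorem \ref{thm:A} is proved in Section \ref{sec:A}. In Section \ref{sec:det} a Fredholm determinant is used to count the points of an interpolating set near a coordinate disc. This leads to the upper bounds of Section \ref{sec:clusters}. The extremal sets are constructed in Section \ref{sec:tori}, and Section \ref{sec:end} completes the proofs of Theorems \ref{thm:B} and \ref{thm:C}.

\section{Proof of Theorem \ref{thm:A}}\label{sec:A}

Given $\lambda\in\D^d$, define $j_i(\lambda)\in\N_0$ by $2^{-j_i(\lambda)-1}<1-|\lambda_i|\le2^{-j_i(\lambda)}$. Let $I_i(\lambda)$ be the half-open dyadic arc of measure $2^{-j_i(\lambda)}$ containing $\lambda_i/|\lambda_i|$; it is $\T$ if $j_i(\lambda)=0$. Put
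\[
R_\lambda:=I_1(\lambda)\times\dots\times I_d(\lambda),\qquad V_E:=\bigcup_{\lambda\in E}R_\lambda,\qquad
\psi_\lambda(z):=\prod_{i=1}^d\Big(\frac{1-|\lambda_i|^2}{1-\overline{\lambda_i}z_i}\Big)^2.
\]
Then $2^{-d}|R_\lambda|\le w_\lambda\le2^d|R_\lambda|$ and $\psi_\lambda(\lambda)=1$. Let $\cM$ be the composition of the uncentered Hardy--Littlewood maximal operators in the $d$ variables. On $\T^d$ we have
\begin{equation}\label{eq:psi}
|\psi_\lambda|=w_\lambda P_\lambda\le C_d\,(\cM1_{R_\lambda})^2.
\end{equation}
The Fefferman--Stein inequality \cite{FS}, applied in one variable at a time, gives
\begin{equation}\label{eq:FS}
\Big\|\Big(\sum_k(\cM g_k)^4\Big)^{1/4}\Big\|_s\le C_d\Big\|\Big(\sum_k|g_k|^4\Big)^{1/4}\Big\|_s,\qquad 2\le s\le4.
\end{equation}
If $\lambda\in S(U)$, then $\cM1_U\ge3^{-d}$ on $R_\lambda$. As $\cM$ is bounded on $L^2$, we get $|V_E|\le C_d|U|$ whenever $E\subseteq S(U)$. Hence
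\begin{equation}\label{eq:dyadic}
[\Lambda]\le C_d\sup\Big\{\frac1{|V_E|}\sum_{\lambda\in E}|R_\lambda|:\ E\subseteq\Lambda\text{ finite and nonempty}\Big\}.
\end{equation}

The next lemma is the averaging over signs familiar from the work of Varopoulos and Amar \cite{Varopoulos,Amar80,Amar19}.

\begin{lem}\label{lem:signs}
Let $2\le p\le\infty$, let $T\subset\D^d$ be the disjoint union of finite sets $T_1,\dots,T_n$, and let $v$ be a function on $T$. There are $f_k\in H^p$ such that $f_k=v1_{T_k}$ on $T$ and
\[
\Big\|\Big(\sum_k|f_k|^2\Big)^{1/2}\Big\|_p\le M_p(T)\|v\|_{L^p(\mu_T)}.
\]
\end{lem}

\begin{proof}
For $\varepsilon\in\{\pm1\}^n$ choose $g_\varepsilon$ equal to $\varepsilon_kv$ on each $T_k$, with $\|g_\varepsilon\|_p\le M_p(T)\|v\|_{L^p(\mu_T)}$. Put $f_k=\E[\varepsilon_kg_\varepsilon]$, where $\E$ is the average over $\varepsilon$. These functions have the required values, and $\sum_k|f_k|^2\le\E|g_\varepsilon|^2$ pointwise by Bessel's inequality. Now apply the triangle inequality in $L^{p/2}$.
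\end{proof}

We shall test this square function against Poisson kernels, which unlike holomorphic functions can be adapted to any open set. Theorem \ref{thm:A} requires only the case of the following proposition in which the sets $T_k$ are singletons. The general case is needed in Section \ref{sec:clusters}.

\begin{prop}\label{prop:pack}
Let $2<p\le\infty$ and $M_p(\Lambda)\le M$. Let $T_1,\dots,T_n$ be disjoint finite subsets of $\Lambda$, let $\tau_k\in T_k$, and let $A,B>0$. Assume that for each $k$
\begin{itemize}
\item[(i)] $\sum_{\lambda\in T_k}|R_\lambda|\le A|R_{\tau_k}|$,
\item[(ii)] there is $v_k:T_k\to\overline\D$ such that $P[|f|](\tau_k)\ge B$ for every extension $f\in H^1$ of $v_k$.
\end{itemize}
Then
\[
\sum_k|R_{\tau_k}|\le\big(C_dMA^{1/p}B^{-1}\big)^{1/\theta}\,\Big|\bigcup_kR_{\tau_k}\Big|.
\]
\end{prop}

\begin{proof}
Write $\Sigma=\sum_k|R_{\tau_k}|$ and $V=\bigcup_kR_{\tau_k}$, and let $p'\in[1,2)$ be the conjugate exponent. By \eqref{eq:psi}, by \eqref{eq:FS} with $s=2p'$, and by H\"older's inequality on $V$,
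\begin{align*}
\Big\|\Big(\sum_k|\psi_{\tau_k}|^2\Big)^{1/2}\Big\|_{p'}
&\le C_d\Big\|\Big(\sum_k(\cM1_{R_{\tau_k}})^4\Big)^{1/4}\Big\|_{2p'}^2\\
&\le C_d\Big\|\Big(\sum_k1_{R_{\tau_k}}\Big)^{1/2}\Big\|_{p'}\le C_d\,\Sigma^{1/2}|V|^\theta.
\end{align*}
Apply Lemma \ref{lem:signs} to the function $v$ equal to $v_k$ on $T_k$. By (i), its norm is at most $C_d(A\Sigma)^{1/p}$. By (ii) and the Cauchy--Schwarz and H\"older inequalities,
\[
2^{-d}B\,\Sigma\le\sum_kw_{\tau_k}P[|f_k|](\tau_k)=\int_{\T^d}\sum_k|f_k||\psi_{\tau_k}|\,dm\le C_dM(A\Sigma)^{1/p}\,\Sigma^{1/2}|V|^\theta.
\]
Since $1-\frac1p-\frac12=\theta>0$, this is the claim.
\end{proof}

\begin{lem}\label{lem:small}
If $0<r<1$, then $M_r(\Lambda)\le M_1(\Lambda)$.
\end{lem}

\begin{proof}
Let $1/r=1+1/s$. Choose $f_\lambda$ equal to $1_{\{\lambda\}}$ on $\Lambda$, with $\|f_\lambda\|_1\le M_1(\Lambda)w_\lambda$. As $\|\psi_\lambda^{1/s}\|_s^s=w_\lambda$, H\"older's inequality gives $\|f_\lambda\psi_\lambda^{1/s}\|_r^r\le M_1(\Lambda)^rw_\lambda$. Since $\|\cdot\|_r^r$ is subadditive, $\sum_\lambda v(\lambda)f_\lambda\psi_\lambda^{1/s}$ extends $v$ with the required bound.
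\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Singletons satisfy the hypotheses of Proposition \ref{prop:pack} with $v_k=1$ and $A=B=1$. Together with \eqref{eq:dyadic} this proves \eqref{eq:A}. By \eqref{eq:emb}, $\Lambda$ is a Carleson sequence for every $H^r$, and so it is universally interpolating for $H^p$.

For any sequence with $[\Lambda]<\infty$ we have
\begin{equation}\label{eq:bal}
\Big\|\sum_\lambda|v(\lambda)\psi_\lambda|\Big\|_s\le C(s,d,[\Lambda])\,\|v\|_{L^s(\mu_\Lambda)},\qquad1\le s<\infty.
\end{equation}
Indeed, this is trivial for $s=1$ and dual to \eqref{eq:CS} for $s>1$. Let $1\le r<p$ and $1/r=1/p+1/s$, and let $v$ be a function on a finite set $E\subseteq\Lambda$. As in \cite{Amar08}, factor $v=v_1v_2$ with $\|v\|_{L^r(\mu_E)}=\|v_1\|_{L^p(\mu_E)}\|v_2\|_{L^s(\mu_E)}$. Let $f_\lambda$ be given by Lemma \ref{lem:signs} for $v_1$ and the partition of $E$ into singletons. Then $f=\sum_\lambda v_2(\lambda)f_\lambda\psi_\lambda$ extends $v$, and
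\[
\|f\|_r\le\big\|\max_\lambda|f_\lambda|\big\|_p\,\Big\|\sum_\lambda|v_2(\lambda)\psi_\lambda|\Big\|_s\le C\|v\|_{L^r(\mu_E)}
\]
with $C$ independent of $E$. Thus $M_r(\Lambda)<\infty$. Lemma \ref{lem:small} covers $r<1$.

Since $[\,\cdot\,]$ is subadditive, it remains to split a sequence with $[\Lambda]<\infty$ into finitely many simply interpolating ones, for a given $2<p<\infty$. For $E\subseteq\Lambda$ let
\[
D_Ev:=\Big(\sum_{\lambda\in E}v(\lambda)\psi_\lambda\Big)\Big|_E-v.
\]
By \eqref{eq:bal} and \eqref{eq:emb}, $D_E$ is bounded on $L^{2p}(\mu_E)$, uniformly in $E$. Its norm on $L^1(\mu_E)$ is
\begin{equation}\label{eq:rows}
\sup_{\lambda\in E}\sum_{\tau\in E\setminus\{\lambda\}}\gamma(\lambda,\tau),\qquad
\gamma(\lambda,\tau):=\frac{w_\tau|\psi_\lambda(\tau)|}{w_\lambda}=\frac{w_\lambda w_\tau}{\prod_i|1-\overline{\lambda_i}\tau_i|^2}.
\end{equation}
The matrix $\gamma$ is symmetric, and by \eqref{eq:emb} its row sums over $\Lambda$ are at most $C_d[\Lambda]$. Therefore $\Lambda$ splits into $k$ sets $E$ for which \eqref{eq:rows} is at most $C_d[\Lambda]/k$. This is Mills' lemma \cite[Ch.~X]{Garnett}: for finite $\Lambda$ take a partition minimizing the sum of $\gamma$ over the pairs of distinct points in a common class, and in general use a diagonal argument. For large $k$, the Riesz--Thorin theorem gives $\|D_E\|\le1/2$ on $L^p(\mu_E)$. Then $I+D_E$ is invertible, and $E$ is simply interpolating by \eqref{eq:bal}.
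\end{proof}

\section{Counting points near a coordinate disc}\label{sec:det}

From now on $d\ge2$. For a finite set $T\subset\D^d$, let $B_p(T)$ be the least $B$ such that every $v:T\to\overline\D$ has a holomorphic extension with $\|f\|_p\le B$.

A single function vanishing on $T$ does not control the Blaschke sum of the first coordinates of $T$. We use instead one function for each monomial in the other variables, and take a determinant. The result is a quantitative relative of Treil's theorem on spatially compact systems \cite{Treil}, and the estimate of the determinant is of the kind used for transfer operators \cite{Ruelle}. For Fredholm determinants we refer to \cite[Ch.~3]{Simon}.

\begin{prop}\label{prop:det}
Let $0<p\le1$ and $0<\rho<1$. Every finite set $T\subset\D\times(\rho\overline\D)^{d-1}$ satisfies
\[
\sum_{\lambda\in T}(1-|\lambda_1|)\le C(p,d,\rho)\log^d\big(2+B_p(T)\big).
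\]
\end{prop}

\begin{proof}
The map $z\mapsto(1-2z)/(2-z)$ sends $\{|z|<1/4\}$ into $\{|z|\ge1/4\}$. Applied in the first variable, it changes $H^p$ norms and the numbers $1-|\lambda_1|$ by bounded factors. After splitting $T$ into two parts, we may therefore assume that $|\lambda_1|\ge1/4$ on $T$.

Write points as $(z,u)\in\D\times\D^{d-1}$, and let $B=B_p(T)$. For $\alpha\in\N_0^{d-1}$ choose
\[
h_\alpha(z,u)=\sum_{\beta\in\N_0^{d-1}}h_{\alpha\beta}(z)u^\beta
\]
such that $h_\alpha(z,u)=u^\alpha/z$ on $T$ and $\|h_\alpha\|_p\le4B\rho^{|\alpha|}$. Consider the matrix
\[
H(z):=\big(\rho^{(|\beta|-|\alpha|)/2}h_{\alpha\beta}(z)\big)_{\alpha,\beta}.
\]
The $\ell^2$ norm of its row $\alpha$ is
\[
a_\alpha(z)=\rho^{-|\alpha|/2}\|h_\alpha(z,\sqrt\rho\,\cdot)\|_{H^2(\D^{d-1})}\le C\rho^{-|\alpha|/2}\|h_\alpha(z,\cdot)\|_{H^p(\D^{d-1})}.
\]
Hence $a_\alpha(z)=O(\rho^{|\alpha|/2})$ locally uniformly in $\D$, and
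\begin{equation}\label{eq:rownorm}
\int_\T a_\alpha(r\zeta)^p\,dm(\zeta)\le(CB\rho^{|\alpha|/2})^p,\qquad0<r<1.
\end{equation}
So $H$, being the sum of its rows, is a holomorphic function with values in the trace class on $\ell^2(\N_0^{d-1})$. Put $D(z)=I-zH(z)$ and $\Delta(z)=\det D(z)$. Then $\Delta$ is holomorphic and $\Delta(0)=1$. Hadamard's inequality for the finite sections gives, in the limit,
\[
|\Delta(z)|\le\prod_\alpha(1+a_\alpha(z)).
\]

If $(z_0,u)\in T$, the vector $x_u=(\rho^{-|\beta|/2}u^\beta)_\beta$ lies in $\ell^2$, and $D(z_0)x_u=0$ by the choice of the $h_\alpha$. Suppose that $k$ points of $T$ have first coordinate $z_0$. Their vectors $x_u$ are linearly independent; let $Q$ be the orthogonal projection onto their span. Then
\[
D(z)=\Big(D(z)(I-Q)+\frac{D(z)Q}{z-z_0}\Big)\big(I-Q+(z-z_0)Q\big).
\]
The first factor is a holomorphic trace class perturbation of $I$, and the second has determinant $(z-z_0)^k$. Thus $\Delta$ vanishes at $z_0$ to order at least $k$.

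Jensen's formula, the inequality $(1+a)^p\le1+a^p$, the concavity of the logarithm and \eqref{eq:rownorm} now give
\[
\sum_{\lambda\in T}\log\frac1{|\lambda_1|}\le\sup_{r<1}\int_\T\log|\Delta(r\zeta)|\,dm(\zeta)\le\frac1p\sum_\alpha\log\big(1+(CB\rho^{|\alpha|/2})^p\big).
\]
Choose $n\asymp\log(2+B)$ with $CB\rho^{n/2}\le1$. There are $O(n^{d-1})$ terms with $|\alpha|\le n$, each of size $O(n)$. The remaining terms add up to $O(n^{d-2})$.
\end{proof}

\section{Clusters of dyadic rectangles}\label{sec:clusters}

Write $\lambda\preceq\tau$ if $I_1(\lambda)\subseteq I_1(\tau)$ and $I_i(\lambda)=I_i(\tau)$ for all $i\ge2$. For $A\ge1$, an \emph{$A$-cluster with top $\tau$} is a finite set $T\ni\tau$ such that $\lambda\preceq\tau$ for all $\lambda\in T$ and
\[
A|R_\tau|\le\sum_{\lambda\in T}|R_\lambda|\le2A|R_\tau|.
\]
If a set $E$ contains no $A$-cluster, then
\begin{equation}\label{eq:line}
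\sum_{\lambda\in E,\ \lambda\preceq\tau}|R_\lambda|\le A|R_\tau|,\qquad\tau\in E.
\end{equation}
Otherwise we would obtain a cluster by starting from $\{\tau\}$ and adding points $\lambda\preceq\tau$ one at a time.

\begin{lem}\label{lem:cluster}
Let $T$ be an $A$-cluster with top $\tau$.
\begin{itemize}
\item[(a)] For every $0<p\le\infty$ we have $A\lesssim\log^d(2M_p(T))$.
\item[(b)] There is $v:T\to\overline\D$ such that $P[|f|](\tau)\ge\frac13\exp(c_dA^{1/d})$ for every extension $f\in H^1$ of $v$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\varphi$ be the automorphism of $\D^d$ with components $\varphi_i(z_i)=(\tau_i-z_i)/(1-\overline{\tau_i}z_i)$, and let $T'=\varphi(T)$. For $\lambda\in T$ we have $|1-\overline{\tau_i}\lambda_i|\asymp|I_i(\tau)|$. Hence
\[
1-|\varphi_i(\lambda_i)|^2\asymp|I_i(\lambda)|/|I_i(\tau)|
\]
with absolute constants. So $T'\subset\D\times(\rho\overline\D)^{d-1}$ for an absolute $\rho<1$, and
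\[
\sum_{\lambda\in T'}(1-|\lambda_1|)\asymp\mu_{T'}(\D^d)\asymp A.
\]

The surjective isometry $f\mapsto(f\circ\varphi)\prod_i(\varphi_i')^{1/p}$ of $H^p$ shows that $M_p(T')=M_p(T)$. Therefore $B_{\min(p,1)}(T')\le B_p(T')\lesssim M_p(T)A^{1/p}$. Proposition \ref{prop:det} gives $A\lesssim\log^d(2M_p(T))+\log^d(2A)$, which implies (a).

Since $0\in T'$, we have $B_1(T')\ge1$, and so Proposition \ref{prop:det} also gives $A\lesssim\log^d(3B_1(T'))$. Take data on $T'$ which are extremal for $B_1(T')$, and transfer them to $T$. As $\varphi$ is an involution and $\|f\circ\varphi\|_1=P[|f|](\tau)$, we obtain (b).
\end{proof}

\begin{lem}\label{lem:free}
If $E$ has at most $N$ points and contains no $A$-cluster, then
\[
\sum_{\lambda\in E}|R_\lambda|\lesssim A\log^{d-1}(2+N/A)\,|V_E|.
\]
\end{lem}

\begin{proof}
Let $F=\sum_{\lambda\in E}1_{R_\lambda}$. Write $F=\sum_kF_k$, where for $k\in\N_0^{d-1}$ the function $F_k$ collects the terms with $(j_2(\lambda),\dots,j_d(\lambda))=k$. If two rectangles of $F_k$ intersect, their points are comparable for $\preceq$. So $\|F_k\|_2^2\le2A\|F_k\|_1$ by \eqref{eq:line}.

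Let $r\in\N$. If $R$ and $R'$ are rectangles of $F_k$ and $F_{k'}$ with $|k-k'|_\infty>r$, then $|R\cap R'|\le2^{-r/2}|R|^{1/2}|R'|^{1/2}$. Consequently
\begin{align*}
\|F\|_2^2&\le\sum_{|k-k'|_\infty\le r}\|F_k\|_2\|F_{k'}\|_2+2^{-r/2}\Big(\sum_{\lambda\in E}|R_\lambda|^{1/2}\Big)^2\\
&\le\big(2A(2r+1)^{d-1}+2^{-r/2}N\big)\|F\|_1.
\end{align*}
Take $r=\lceil2\log_2(2+N/A)\rceil$ and use $\|F\|_1^2\le|V_E|\,\|F\|_2^2$.
\end{proof}

\begin{prop}\label{prop:upper}
Let $\#\Lambda\le N$ and $M_p(\Lambda)\le M$.
\begin{itemize}
\item[(a)] If $0<p\le2$ and $t=\log(e+M)$, then $[\Lambda]\lesssim t^d\log^{d-1}(2+N/t^d)$.
\item[(b)] If $2<p\le\infty$, there is $c=c(p,d)\in(0,1)$ such that for all $A\ge1$
\[
[\Lambda]\lesssim A\log^{d-1}(2+N/A)+M^{1/\theta}\exp(-cA^{1/d}).
\]
\end{itemize}
\end{prop}

\begin{proof}
By Lemma \ref{lem:cluster}(a), $\Lambda$ contains no $Ct^d$-cluster if $C$ is large. So (a) follows from Lemma \ref{lem:free} and \eqref{eq:dyadic}.

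For (b), let $E\subseteq\Lambda$. Remove $A$-clusters $T_1,\dots,T_n$ from $E$, one after the other, until none is left. Lemma \ref{lem:free} applies to the remaining points. By Lemma \ref{lem:cluster}(b) and Proposition \ref{prop:pack},
\[
\sum_k\sum_{\lambda\in T_k}|R_\lambda|\lesssim A\big(MA^{1/p}\exp(-c_dA^{1/d})\big)^{1/\theta}|V_E|\lesssim M^{1/\theta}\exp(-cA^{1/d})|V_E|.
\]
We conclude by \eqref{eq:dyadic}.
\end{proof}

\section{Lattices on a family of tori}\label{sec:tori}

Let $q\ge7$ be an integer depending only on $d$, to be fixed below. For integers $n\ge0$ and $s\ge1$, let $J=\{j\in\N_0^d:j_1+\dots+j_d=n\}$ and
\[
\Gamma_j:=\big\{z\in\D^d:\ z_i^{sq^{j_i}}=e^{-s}\text{ for all }i\big\},\qquad\Gamma=\Gamma(n,s):=\bigcup_{j\in J}\Gamma_j.
\]
Each $\Gamma_j$ consists of $s^dq^n$ points on the torus with radii $\exp(-q^{-j_i})$, and $2^{-d}q^{-n}\le w_\lambda\le2^dq^{-n}$ on $\Gamma$. Since $L:=\#J$ satisfies $(n+1)^{d-1}\lesssim L\le(n+1)^{d-1}$, we have
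\begin{equation}\label{eq:mass}
\#\Gamma\le s^d(n+1)^{d-1}q^n,\qquad\mu_\Gamma(\D^d)\asymp s^d(n+1)^{d-1}.
\end{equation}

Tori with oppositely ordered radii, separated from each other by monomials, also underlie the measures in \cite{LPR}. As in \cite[Section 4]{CD}, we shall build an approximate right inverse of the restriction operator. Our kernels vanish to high order on the coordinate hyperplanes, and this is why no box condition is needed.

\begin{prop}\label{prop:Gamma}
Let $0<p<\infty$, or let $d=2$ and $p=\infty$. Then
\[
M_p(\Gamma(n,s))\le(n+1)^{(d-1)\theta}e^{Cs},
\]
where $C=C(p,d)$. For $p\le2$ the constant $C$ depends only on $d$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:small} we may assume that $p\ge1$. The polynomial
\[
\kappa_\nu(z):=z^\nu\Big(\frac{1+z+\dots+z^{\nu-1}}\nu\Big)^2
\]
has spectrum in $[\nu,3\nu)$. It equals $1$ at $z=1$ and vanishes at the other $\nu$-th roots of unity. By Parseval's identity on the group of these roots,
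\begin{equation}\label{eq:kappa}
\sum_{\omega^\nu=1}|\kappa_\nu(\omega z)|=\frac{|z|^\nu}\nu\sum_{k=0}^{\nu-1}|z|^{2k}\le\max\{|z|^\nu,|z|^{3\nu}\},\qquad z\in\mathbb C.
\end{equation}
For $\lambda\in\Gamma_j$ put $k_\lambda(z)=\prod_i\kappa_{sq^{j_i}}(z_i/\lambda_i)$. Given $v$ on $\Gamma$, let
\[
F_j:=\sum_{\lambda\in\Gamma_j}v(\lambda)k_\lambda,\qquad F:=\sum_{j\in J}F_j.
\]
Then $F_j=v$ on $\Gamma_j$, and the spectrum of $F_j$ lies in $\prod_i[sq^{j_i},3sq^{j_i})$. By \eqref{eq:kappa}, $\sum_{\lambda\in\Gamma_j}|k_\lambda|\le e^{3ds}$ on $\T^d$. These kernels are rotations of one another, so $\|k_\lambda\|_1\le e^{3ds}/\#\Gamma_j\le2^de^{3ds}w_\lambda$. Interpolating between these two bounds gives
\begin{equation}\label{eq:Fj}
\|F_j\|_p\le2^{d/p}e^{3ds}\|v\|_{L^p(\mu_{\Gamma_j})},\qquad1\le p\le\infty.
\end{equation}

\emph{Interaction between the tori.} Let $j\ne l$ be in $J$, and let
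\[
h=\sum_i(j_i-l_i)_+=\sum_i(l_i-j_i)_+\ge1.
\]
For $\lambda\in\Gamma_j$ and $\tau\in\Gamma_l$ we have $|\tau_i/\lambda_i|^{sq^{j_i}}=\exp(s(1-q^{j_i-l_i}))$. This is always at most $e^s$, and it is at most $\exp(-s(q-1)(j_i-l_i))$ if $j_i>l_i$. So, for $q>3d+1$, \eqref{eq:kappa} gives
\[
\sum_{\lambda\in\Gamma_j}|k_\lambda(\tau)|\le e^{(3d+1-q)h},\qquad\sum_{\tau\in\Gamma_l}|k_\lambda(\tau)|\le q^he^{(3d+1-q)h}.
\]
For the second bound, note that the values of $\tau_i$ are covered by $q^{(l_i-j_i)_+}$ cosets of the group of $sq^{j_i}$-th roots of unity. When $h$ and one of $j,l$ are fixed, there are at most $(2h+1)^d\le3^{dh}$ choices for the other. We fix $q$ so large that
\[
\sum_{h\ge1}(3^dq\,e^{3d+1-q})^h\le\tfrac12\,4^{-d}.
\]
The weights $w_\lambda$ differ by a factor of at most $4^d$ on $\Gamma$, so Schur's test yields
\begin{equation}\label{eq:approx}
\|F-v\|_{L^p(\mu_\Gamma)}\le\tfrac12\|v\|_{L^p(\mu_\Gamma)},\qquad1\le p\le\infty.
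\end{equation}

\emph{Finite exponents.} By \eqref{eq:approx} and a Neumann series, $M_p(\Gamma)$ is at most twice the norm of the map $v\mapsto F$ from $L^p(\mu_\Gamma)$ to $H^p$. By \eqref{eq:Fj}, this norm is at most $2^de^{3ds}$ for $p=1$, and also for $p=2$ because the $F_j$ are orthogonal. The Riesz--Thorin theorem gives the same bound for $1<p<2$.

Let $2<p<\infty$. By the Marcinkiewicz theorem, the Fourier multipliers in one variable which equal a constant $\pm1$ on each interval $[sq^k,sq^{k+1})$, and vanish elsewhere, are uniformly bounded on $L^p$. Applying them in each variable and using Khintchine's inequality, we get the Littlewood--Paley estimate
\[
\|F\|_p\lesssim\Big\|\Big(\sum_j|F_j|^2\Big)^{1/2}\Big\|_p\le L^\theta\Big(\sum_j\|F_j\|_p^p\Big)^{1/p}\lesssim L^\theta e^{3ds}\|v\|_{L^p(\mu_\Gamma)}.
\]

\emph{The case $d=2$, $p=\infty$.} We adapt Fournier's construction of Rudin--Shapiro type \cite{Fournier}. Index $J$ by $j=j_1\in\{0,\dots,n\}$. Let $|v|\le1$, so that $\|F_j\|_\infty\le B:=e^{6s}$. For $0<\varepsilon\le(B\sqrt L)^{-1}$ define on $\T^2$
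\[
U_j:=\begin{pmatrix}1&\varepsilon F_j\\-\varepsilon\overline{F_j}&1\end{pmatrix},\qquad f:=\varepsilon^{-1}(U_0U_1\cdots U_n)_{12}.
\]
As $U_j^*U_j=(1+\varepsilon^2|F_j|^2)I$, every product of consecutive factors has norm at most $2$. In particular $|f|\le2/\varepsilon$. Expanding the product according to the first and last off-diagonal factor, we get
\[
f=F+\varepsilon\sum_{a<b}G_{ab},\qquad G_{ab}:=F_a\,(U_{a+1}\cdots U_{b-1})_{21}\,F_b,\qquad|G_{ab}|\le2B^2.
\]
Every frequency of $G_{ab}$ has first coordinate at least $sq^b-3s\sum_{j<b}q^j\ge q^b/2$. In the same way its second coordinate is at least $q^{n-a}/2$. So $f$ is an analytic polynomial, and the maximum principle gives
\[
|G_{ab}|\le2B^2\exp\big(-\tfrac12q^{b-l}-\tfrac12q^{l-a}\big)\quad\text{on }\Gamma_l.
\]
The number $h=\max(b-l,l-a)$ is at least $1$, and each value of $h$ arises from at most $(2h+1)^2$ pairs. Hence $\sum_{a<b}|G_{ab}|\le C_0B^2$ on $\Gamma$, for an absolute $C_0\ge1$. Take $\varepsilon=(4C_0B^2\sqrt L)^{-1}$. Then $|f-v|\le3/4$ on $\Gamma$ by \eqref{eq:approx}, and iteration gives $M_\infty(\Gamma)\le8/\varepsilon=32C_0e^{12s}\sqrt L$.
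\end{proof}

\section{Proof of Theorems \ref{thm:B} and \ref{thm:C}}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Put $\Phi=t^d\log^{d-1}(2+N/t^d)$. In view of \eqref{eq:emb}, it suffices to prove the upper bound for $[\Lambda]$ and the lower bound for $\mu_\Lambda(\D^d)$. Since $t\ge1$ and $\log N\le\log(2+N/t^d)+d\log t$, we have
\begin{equation}\label{eq:Phi}
\log^{d-1}N\lesssim\Phi.
\end{equation}

\emph{Upper bound.} This part holds for all $0<p\le\infty$ and $d\ge2$. By \eqref{eq:dyadic}, $[\Lambda]\lesssim N$. If $p\le2$, then $[\Lambda]\lesssim\Phi$ is Proposition \ref{prop:upper}(a). If $p>2$, then $[\Lambda]\lesssim M^{1/\theta}$ by \eqref{eq:A}. Also, Proposition \ref{prop:upper}(b) with $A=(t/(c\theta))^d$ gives
\[
[\Lambda]\lesssim\Phi+(Me^{-t})^{1/\theta}\le\Phi+\log^{d-1}N\lesssim\Phi.
\]

\emph{Lower bound.} By \eqref{eq:mass} and Proposition \ref{prop:Gamma}, there is $C_1\ge2$ such that $\Gamma=\Gamma(n,s)$ satisfies
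\[
\#\Gamma\le s^de^{C_1n},\qquad M_p(\Gamma)\le(n+1)^{(d-1)\theta}e^{C_1s}.
\]
Let $M_0=e^{C_1}$. Suppose first that $t\ge2C_1$, and take
\[
s=\big\lfloor\min\{t/(2C_1),\,N^{1/d}\}\big\rfloor,\qquad n=\big\lfloor C_1^{-1}\log(N/s^d)\big\rfloor.
\]
Then $\#\Gamma\le N$ and $n+1\le\log N$. Moreover
\[
e^{C_1s}\le e^{t/2}\le e^t-e=M(\log N)^{-(d-1)\theta},
\]
so $M_p(\Gamma)\le M$. By \eqref{eq:mass}, $\mu_\Gamma(\D^d)\gtrsim s^d\log^{d-1}(2+N/s^d)$. Either $s\asymp t$ or $s^d\asymp N$, so this is $\gtrsim\min\{N,\Phi\}$.

If $t<2C_1$, then $\Phi\lesssim\log^{d-1}N$. Take $s=1$ and the largest $n\ge0$ such that $e^{C_1n}\le N$ and $(n+1)^{(d-1)\theta}e^{C_1}\le M$. Then $\Gamma$ is admissible. By the maximality of $n$,
\[
\mu_\Gamma(\D^d)\gtrsim(n+2)^{d-1}\gtrsim\min\{\log^{d-1}N,\,M^{1/\theta}\}.\qedhere
\]
\end{proof}

If $p=\infty$ and $d\ge3$, we may place the sets constructed for $d=2$ in $\D^2\times\{0\}$. By \eqref{eq:Phi} this gives $K_\infty(M,N)\gtrsim\min\{M^2,\log N\}$, which is the lower bound claimed in the introduction.

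\begin{proof}[Proof of Theorem \ref{thm:B}]
\emph{Construction of $\Lambda_0$.} As in \cite[Section 6]{CD}, we join finite sets by means of functions of the first variable. Let
\[
\delta_k=4^{-2^k},\qquad n_k=\delta_k^{-k},\qquad\Omega_k=\{z\in\D:\delta_k\le|1-z|\le4\delta_k\}.
\]
For a large $k_0=k_0(d)$ put
\[
E_k:=\{\lambda\in\Gamma(n_k,1):\lambda_1\in\Omega_k\},\qquad\Lambda_0:=\bigcup_{k\ge k_0}E_k.
\]
The indices $j$ with $j_1\ge n_k/2$ form a proportion $\gtrsim1$ of all indices of $\Gamma(n_k,1)$. For these, $q^{-j_1}$ is much smaller than $\delta_k$, so a proportion $\gtrsim\delta_k$ of $\Gamma_j$ lies in $E_k$. Hence $\mu_{E_k}(\D^d)\gtrsim\delta_kn_k^{d-1}$, while $\log(e/w_\lambda)\asymp n_k$ on $E_k$. Since $\delta_kn_k^{d-1-\alpha}\to\infty$ for $\alpha<d-1$, \eqref{eq:B} follows.

To show that $\Lambda_0$ is simply interpolating, we may assume $1\le p\le2$ by Lemma \ref{lem:small}. Define
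\[
\phi_k(z):=\exp\Big(-\sqrt{\frac{1-z}{\delta_k}}-\sqrt{\frac{\delta_k}{1-z}}\Big),\qquad z\in\D.
\]
The square roots have arguments in $(-\pi/4,\pi/4)$. So, with $x=(|1-z|/\delta_k)^{1/2}$,
\[
e^{-(x+1/x)}\le|\phi_k(z)|\le e^{-(x+1/x)/2}.
\]
Since $\delta_{k+1}=\delta_k^2$, it follows that $\sum_k|\phi_k|\le C$ on $\D$, that $|\phi_k|\ge e^{-3}$ on $\Omega_k$, and that
\[
|\phi_k|\le\exp\big(-\tfrac14\delta_{\max(k,l)}^{-1/4}\big)\quad\text{on }\Omega_l,\qquad l\ne k.
\]

Let $\|v\|_{L^p(\mu_{\Lambda_0})}=1$. By Proposition \ref{prop:Gamma} there are $f_k\in H^p$ with $f_k(\lambda)=v(\lambda)/\phi_k(\lambda_1)$ on $E_k$ and $\|f_k\|_p\le C_d\|v\|_{L^p(\mu_{E_k})}$. Since $\sum_k|\phi_kf_k|\le C(\sum_k|f_k|^p)^{1/p}$, the series $f(z)=\sum_k\phi_k(z_1)f_k(z)$ converges in $H^p$, and $\|f\|_p\le C_d$.

Propositions \ref{prop:upper}(a) and \ref{prop:Gamma}, with exponent $2$, give $[E_l]\le C_dn_l^{d-1}$. Thus $\|f_k\|_{L^p(\mu_{E_l})}\le C_dn_l^{d-1}$ by \eqref{eq:emb}, and
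\[
\|f-v\|_{L^p(\mu_{\Lambda_0})}\le\sum_l\sum_{k\ne l}\|\phi_kf_k\|_{L^p(\mu_{E_l})}\le C_d\sum_{k\ge k_0}k\,n_k^{d-1}\exp\big(-\tfrac14\delta_k^{-1/4}\big).
\]
This is at most $1/2$ if $k_0$ is large. Iterating the construction on the error produces an exact extension of $v$ in $H^p$.

\emph{Proof of \eqref{eq:Bl}.} In this part constants may depend on $\Lambda$. By Lemma \ref{lem:cluster}(a), $\Lambda$ satisfies \eqref{eq:line} for some $A$. In particular it is locally finite. After discarding one point, we may assume that some $f\in H^p$, $f\not\equiv0$, vanishes on $\Lambda$. Let $r_k=1-2^{-k-1}$ and
\[
\cJ(k_1,\dots,k_d):=\int_{\T^d}\log|f(r_{k_1}\zeta_1,\dots,r_{k_d}\zeta_d)|\,dm(\zeta).
\]
This function is bounded on $\N_0^d$ and nondecreasing in each variable. Given integers $1\le a<b$ and $k=(k_2,\dots,k_d)\in\N_0^{d-1}$, let $E$ be the set of $\lambda\in\Lambda$ with $a<j_1(\lambda)\le b$ and $j_i(\lambda)=k_i$ for $i\ge2$. With $\mathbf1=(1,\dots,1)$, we claim that
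\begin{equation}\label{eq:incr}
\sum_{\lambda\in E}w_\lambda\lesssim|V_E|\lesssim\cJ(b+1,k+\mathbf1)-\cJ(a,k).
\end{equation}
The first inequality follows by summing \eqref{eq:line} over the maximal rectangles of $E$, which are disjoint.

For the second, let $\Pi$ be the polydisc with radii $r_{b+1},r_{k_2+1},\dots,r_{k_d+1}$. Let $h$ be the Poisson integral in $\Pi$ of $\log|f|$, and put $u=h-\log|f|\ge0$. In each variable separately, $e^{-u}=|f|e^{-h}$ is the modulus of a holomorphic function bounded by $1$, and it vanishes on $E$. If $\lambda\in E$ and $\zeta\in\overline{R_\lambda}$, each coordinate of $(r_{j_i(\lambda)}\zeta_i)_i$ is at bounded hyperbolic distance from $\lambda_i$ in the corresponding factor of $\Pi$. The Schwarz--Pick lemma, applied $d$ times, gives
\begin{equation}\label{eq:SP}
u(r_{j_1(\lambda)}\zeta_1,\dots,r_{j_d(\lambda)}\zeta_d)\ge c_d>0.
\end{equation}

We now use Hall's lemma \cite{Hall,MS} in the following form. If $g\ge0$ is superharmonic in a disc centered at $0$, and $g\ge1$ on a finite union $X$ of closed circular arcs centered at $0$, then the radial projection of $X$ on $\T$ has measure at most $Cg(0)$. For almost every $(\zeta_2,\dots,\zeta_d)$ the function $u(\cdot,r_{k_2}\zeta_2,\dots,r_{k_d}\zeta_d)$ is superharmonic. Replace it in $r_a\D$ by its Poisson integral. It remains nonnegative and superharmonic, and \eqref{eq:SP} is unaffected because $j_1(\lambda)>a$. Hall's lemma then bounds the corresponding section of $V_E$. Integrating in $\zeta_2,\dots,\zeta_d$, we get
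\[
|V_E|\lesssim\int_{\T^d}u(r_a\zeta_1,r_{k_2}\zeta_2,\dots,r_{k_d}\zeta_d)\,dm(\zeta)=\cJ(b+1,k+\mathbf1)-\cJ(a,k).
\]
This proves \eqref{eq:incr}.

By symmetry and local finiteness, it suffices to sum \eqref{eq:Bl} over the points with $j_1(\lambda)=\max_ij_i(\lambda)\ge2$. For $l\ge1$ let $\Sigma_l$ be the contribution of those with $2^{l-1}<j_1(\lambda)\le2^l$; for them $\log(e/w_\lambda)\asymp2^l$. Let $\operatorname{Av}_l$ denote the average over $k\in\{0,\dots,2^l\}^{d-1}$, and put $\sigma_l=\operatorname{Av}_l\cJ(2^{l-1},k)$. Then \eqref{eq:incr} gives
\[
\Sigma_l\lesssim\operatorname{Av}_l\cJ(2^l+1,k+\mathbf1)-\sigma_l\le\sigma_{l+2}-\sigma_l+C2^{-l}.
\]
Indeed, since $\cJ$ is bounded, the shift by $\mathbf1$ changes the average by $O(2^{-l})$. Since $\cJ$ is nondecreasing, the average can only grow when the first argument and the cube are enlarged. The sequence $(\sigma_l)$ is bounded, so $\sum_l\Sigma_l<\infty$.
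\end{proof}

\end{document}
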